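\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,enumerate,hyperref}
\usepackage[paper=a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bfk}{\mathbf{k}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\inter}[2]{\langle #1\,\vert\, #2\rangle}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.--} \emph{#2}}

\begin{document}

\title[Finite orbits and Kummer groups]
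{Finite orbits and Kummer groups: a short proof of a theorem of Cantat and Dujardin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat and Dujardin proved that, over a number field, a non-elementary group of
automorphisms of a projective surface which has a parabolic element and a Zariski dense
set of finite orbits is a Kummer group. We give a short proof of this theorem. It needs
no canonical height, no measure of maximal entropy, and no classification of invariant
measures. Zhang's inequality yields an identity between the Betti forms of the parabolic
elements, and the abelian surface is constructed from this identity by means of covering
spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setting}
An automorphism $f$ of a smooth complex projective surface $X$ induces an isometry $f^*$
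of the N\'eron--Severi space $\NS(X;\R)$, equipped with the intersection form
$\inter{\cdot}{\cdot}$. It is {\bf loxodromic} if $f^*$ has an eigenvalue $\lambda>1$,
and {\bf parabolic} if $f^*$ has infinite order and spectral radius $1$. Given a group
$\Gamma\subset\Aut(X)$, we call a point of $X(\C)$ {\bf periodic} if its $\Gamma$-orbit is
finite.

Linear automorphisms of an abelian surface have many periodic points, namely the torsion
points, and this property passes to finite quotients. Following~\cite{CD}, we say that
$(X,\Gamma)$ is a {\bf Kummer group} if there exist
\begin{itemize}
\item an abelian surface $A$, a group $\Gamma_A$ of (affine) automorphisms of $A$, and a
finite normal subgroup $G\subset\Gamma_A$;
\item a birational morphism $q_X\colon X\to A/G$ that conjugates $\Gamma$ to the group of
automorphisms of $A/G$ induced by $\Gamma_A$.
\end{itemize}

\subsection{Main result}
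The aim of this note is to give a simple proof of the main theorem of Cantat and Dujardin
\cite[Theorem~B]{CD}.

\begin{mthm}[Cantat--Dujardin]\label{mthm:main}
Consider a number field $\bfk\subset\C$, a smooth projective surface $X$ over $\bfk$, and
a group $\Gamma$ of automorphisms of $X$ defined over $\bfk$. Assume that
\begin{enumerate}[\em (i)]
\item $\Gamma$ has a parabolic element and a loxodromic element;
\item the periodic points of $\Gamma$ are Zariski dense in $X$.
\end{enumerate}
Then $(X,\Gamma)$ is a Kummer group.
\end{mthm}

The original proof goes through the ergodic theory of loxodromic automorphisms. Canonical
heights attached to random walks on $\Gamma$ and Yuan's equidistribution
theorem~\cite{Yuan} show that all loxodromic elements have the same measure of maximal
entropy. This measure is shown to have full support, and then to be smooth by the
classification of invariant measures \cite{Cantat:groupes,CD:invariant}. The rigidity
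theorem of Cantat and Dupont~\cite{Cantat-Dupont} then gives a Kummer structure for each
loxodromic element, and a study of periodic curves produces a structure common to the
whole group. None of these steps is needed here, and no result of~\cite{CD} is used.

Two later works are closely related. Corvaja, Tsimerman and Zannier~\cite{CTZ} use point
counting and functional transcendence to prove that finite orbits are not Zariski dense
for translations along two non-isotrivial elliptic fibrations. Dolce and
Tropeano~\cite{DT} start from the relative Manin--Mumford theorem~\cite{GH} and show, over
$\C$ and in any dimension, that density forces isotriviality. These results apply to
birational maps and to small parts of the orbits, but they do not provide the Kummer
structure.

\subsection{Proof strategy}
Besides textbook material, we use three classical results, all of which also underlie the
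original proof: the list of surfaces carrying a loxodromic automorphism, Gizatullin's
invariant fibration, and Zhang's inequality on successive minima. They are stated in
\S\S\ref{par:preliminaries} and~\ref{par:zhang}.

A suitable parabolic element $g\in\Gamma$ acts by translations on the fibers of a genus
$1$ fibration. The variation of the translation vector is measured by an explicit
real analytic $(1,1)$-form $T_g$, the Betti form. The proof has two parts.
\begin{enumerate}
\item Periodic points have bounded height outside a curve. So they have comparatively
small height in the projective embeddings built from many iterates of two parabolic
elements $g_1$ and $g_2$, and Zhang's inequality shows that their Galois orbits are
distributed according to $T_{g_1}\wedge T_{g_2}$. Hence, up to an explicit constant, this
volume form does not depend on the pair $(g_1,g_2)$.
\item In particular it is $g_1$-invariant, and this forces $T_{g_2}$ to be translation
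invariant on the fibers of $g_1$. The bases of the two fibrations are then quotients of
$\C$ by crystallographic groups, and a Zariski open subset of $X$ is an intermediate
covering between an open subset of $\C^2$ and the product of the bases. By (1) again,
$\Gamma$ is affine in the coordinates of $\C^2$.
\end{enumerate}

Several of the ideas involved are borrowed. Computing the limit of one sequence of Galois
orbits from several heights is already the principle of~\cite{CD}, and goes back to the
work of Ullmo and Zhang on the Bogomolov conjecture. The variational argument in (1) is
that of Szpiro, Ullmo and Zhang~\cite{SUZ}, applied to a sequence of projective heights as
in K\"uhne~\cite{Kuhne} and Gauthier~\cite{Gauthier}. Equidistribution towards Betti forms
is known in far greater generality \cite{DM,Kuhne,YZ}, and K\"uhne compares products of
such forms in~\cite{Kuhne:Bogomolov}. We prove the case we need directly, because it
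becomes easy when the translations are regular automorphisms. Limits of pull-backs by a
parabolic automorphism are studied by Filip and Tosatti~\cite{FT}. The use of a third,
conjugate fibration appears in \cite{CTZ,DT}, and Lemma~\ref{lem:galois} is modelled on a
familiar argument from the theory of Latt\`es maps (see~\cite{Milnor}). Our contribution
is the direct path from these ideas to the Kummer structure.

\subsection{Organization of the paper}
Section~\ref{sec:betti} introduces the Betti forms. Parts (1) and (2) of the proof occupy
Sections~\ref{sec:equidistribution} and~\ref{sec:kummer} respectively. The hypotheses of
Theorem~\ref{mthm:main} are in force throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolic automorphisms and Betti forms}\label{sec:betti}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}\label{par:preliminaries}
We need two facts about smooth complex projective surfaces.
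\begin{enumerate}[(F1)]
\item A surface with a loxodromic automorphism is birational to $\P^2$, or to a K3,
Enriques or abelian surface \cite[Theorem~10.1]{Cantat:Milnor}.
\item A parabolic automorphism $g$ permutes the fibers of a unique genus $1$ fibration
$\pi_g$, and $\Vert (g^n)^*\Vert$ grows like $n^2$ (see \cite{Gizatullin} and
\cite[Theorem~1.1 and \S 3.1]{Grivaux}).
\end{enumerate}

If $X$ is birational to an abelian surface $A$, then the birational map $X\to A$ is a
morphism and every birational self-map of $A$ is an automorphism, so
Theorem~\ref{mthm:main} holds with $G$ trivial. By (F1), \emph{we may therefore assume that
$H^1(X,\mathcal O_X)=0$}. Then $\Pic(X)\otimes\Q=\NS(X;\Q)$, every line bundle on $X$ is
defined over $\Qbar$, and the base of every fibration is $\P^1$. In particular $\pi_g$,
being given by the complete linear system of a fiber, can be defined over $\Qbar$. We
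denote by $F_g\in\NS(X;\Q)$ the class of its fibers.

\subsection{Twists}\label{par:twists}
Pick a parabolic element $g\in\Gamma$. The automorphism of $\P^1$ that it induces has
infinitely many periodic points by~(ii), so it has finite order. The action of $g^*$ on
$F_g^\perp/\Q F_g$ preserves a lattice and a negative definite form, so it has finite
order too. Thus, replacing $g$ by an iterate, we may assume that
\begin{itemize}
\item $\pi_g\circ g=\pi_g$, and $g$ acts by a translation on each smooth fiber;
\item $g^*$ acts trivially on $F_g^\perp/\Q F_g$.
\end{itemize}
The operator $N=g^*-\mathrm{id}$ maps $\NS(X;\Q)$ into $F_g^\perp$, maps $F_g^\perp$ into
$\Q F_g$, and kills $F_g$. So $N^3=0$ and $N^2D=2c\inter{D}{F_g}F_g$ for some $c\in\Q$,
which gives
\begin{equation}\label{eq:quadratic}
(g^n)^*D=D+nND+c\,n(n-1)\inter{D}{F_g}F_g \qquad (n\in\Z,\ D\in\NS(X;\Q)).
\end{equation}
We have $c\neq0$ by (F2), and $c>0$ because $g^*$ preserves ampleness.

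The conjugates of this automorphism in $\Gamma$ will be called {\bf twists}. They all have
the above properties, with the same constant $c$, and
\[
\pi_{f^{-1}gf}=\pi_g\circ f,\qquad F_{f^{-1}gf}=f^*F_g\qquad(f\in\Gamma).
\]
For twists $g_1,g_2,\dots$ we write $\pi_i$, $F_i$, etc.\ instead of $\pi_{g_i}$, $F_{g_i}$.
If $\inter{F_1}{F_2}=0$, then $\pi_1$ and $\pi_2$ have the same fibers. Otherwise
$\inter{F_1}{F_2}>0$, each of the two fibrations maps every smooth fiber of the other onto
$\P^1$, and we say that $g_1$ and $g_2$ are {\bf independent}.

Independent twists exist. Indeed, let $f\in\Gamma$ be loxodromic, with
$f^*\theta=\lambda\theta$, $\theta\neq 0$, $\lambda>1$. If $g$ and $f^{-1}gf$ were not
independent, we would have $f^*F_g=F_g$. Then $\theta$ and $F_g$ would span a totally
isotropic plane, contradicting the Hodge index theorem.

\subsection{Betti forms (see~\cite{Cantat:groupes})}\label{par:betti}
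Let $g$ be a twist. Denote by $B_g\subset\P^1(\C)$ the set of regular values of $\pi_g$ and
put $X_g=\pi_g^{-1}(B_g)$. Above a small disk $V\subset B_g$ with coordinate $w$, the
fibration is a family of tori $\C/(\Z+\Z\tau(w))$ and $g(w,z)=(w,z+t(w))$, where $\tau$ and
$t$ are holomorphic and $\operatorname{Im}\tau>0$. Write $t=a+b\tau$, with
$a,b\colon V\to\R$ real analytic. Then $da+\tau\,db=(t'-b\tau')\,dw$, whence
\begin{equation}\label{eq:betti}
da\wedge db=\frac{\vert t'-b\tau'\vert^2}{2\operatorname{Im}\tau}\;\ii\,dw\wedge d\bar w .
\end{equation}
Other choices change $(a,b)$ by an element of $\mathsf{SL}_2(\Z)\ltimes\Z^2$. So
\[
\beta_g=c^{-1}\,da\wedge db\qquad\text{and}\qquad T_g=\pi_g^*\beta_g
\]
are well defined, real analytic, semipositive $(1,1)$-forms on $B_g$ and $X_g$
respectively. We call $T_g$ the {\bf Betti form} of $g$. By construction
$T_{f^{-1}gf}=f^*T_g$ for $f\in\Gamma$. The fiber above $w\in B_g$ will be called
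{\bf irrational} if $\beta_g(w)\neq0$ and every $g$-orbit in this fiber is equidistributed
for the Haar measure.

\begin{lem}\label{lem:irrational}
Almost every fiber of $\pi_g$ is irrational.
\end{lem}

\begin{proof}
Suppose that $\beta_g\equiv0$. By~\eqref{eq:betti} we get $da+\tau\,db=0$, so $a$ and $b$ are
constant on each disk $V$. By~(ii) we can choose $V$ so that $\pi_g^{-1}(V)$ contains a
periodic point. Then $a$ and $b$ are rational and $g$ has finite order, which is absurd.

Since $B_g$ is connected, the zero set of $\beta_g$ therefore has measure $0$. Outside this
set $(a,b)$ is a local diffeomorphism, so $1$, $a(w)$ and $b(w)$ are linearly independent
over $\Q$ for almost every $w$. We conclude by the Kronecker--Weyl theorem.
\end{proof}

Fix an embedding $X\subset\P^r$ over $\bfk$. Let $L$ be the hyperplane class and $\kappa$ the
restriction to $X$ of the Fubini--Study form, normalized by $[\kappa]=L$. Set
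\[
\kappa_{g,n}=\frac1{n^3}\sum_{l=1}^n(g^l)^*\kappa
\qquad\text{and}\qquad
\alpha_g=\frac c3\inter{L}{F_g}>0 .
\]

\begin{lem}\label{lem:average}
The classes $[\kappa_{g,n}]$ converge to $\alpha_gF_g$. On each compact subset of $X_g$,
\[
\kappa_{g,n}=\rho_n T_g+O(1/n),
\]
where the functions $\rho_n$ lie between two positive constants independent of $n$ and
converge almost everywhere to $\alpha_g$.
\end{lem}

\begin{proof}
The first assertion follows from~\eqref{eq:quadratic}. For the second, write
$z=s_1+s_2\tau(w)$. This identifies $\pi_g^{-1}(V)$ with $V\times\R^2/\Z^2$, and
\[
g^l(w,s_1,s_2)=(w,\,s_1+l\,a(w),\,s_2+l\,b(w)).
\]
In these coordinates, $\kappa$ is the sum of $\rho\,ds_1\wedge ds_2$ and of terms that contain
at most one of the $ds_i$. The function $\rho$ is positive, with mean $\inter{L}{F_g}$ on
each fiber. Hence, uniformly above compact subsets of $V$,
\[
(g^l)^*\kappa=l^2\,(\rho\circ g^l)\,da\wedge db+O(l).
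\]
So we can take $\rho_n=c\,n^{-3}\sum_{l=1}^n l^2\,\rho\circ g^l$. The bounds on $\rho_n$ are
clear, and summation by parts shows that $\rho_n\to\alpha_g$ on every irrational fiber.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equidistribution of periodic points}\label{sec:equidistribution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the following identity.

\begin{thm}\label{thm:identity}
For any four twists $g_1,\dots,g_4$,
\[
\inter{F_1}{F_2}\;T_3\wedge T_4=\inter{F_3}{F_4}\;T_1\wedge T_2
\qquad\text{on } X_1\cap X_2\cap X_3\cap X_4 .
\]
\end{thm}

Enlarging $\bfk$, we assume that $\bfk\not\subset\R$, and we put $d=[\bfk:\Q]$. On every
projective space, $h\geq0$ denotes the absolute logarithmic height defined with Euclidean
norms at the archimedean places. Both $h$ and the Fubini--Study form are exactly additive
under Segre embeddings. For $x\in X(\Qbar)$, let $m_x$ be the probability measure on
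$X(\C)$ that gives equal mass to the conjugates of $x$ over $\bfk$. A sequence in
$X(\Qbar)$ is {\bf generic} if each curve contains only finitely many of its terms.

\subsection{Heights of periodic points}
The next lemma is a version of Silverman's height bound for torsion
values~\cite{Silverman}. In our situation it follows from a maximum principle.

\begin{lem}\label{lem:height}
There exist a generic sequence $(x_j)$ in $X(\Qbar)$ and a constant $H$ such that
$\limsup_j h(f(x_j))\leq H$ for every $f\in\Gamma$.
\end{lem}

\begin{proof}
Fix independent twists $g_1$ and $g_2$. If $x\in X_1\cap X_2$ is periodic, some iterate
$g_i^n\neq\mathrm{id}$ fixes pointwise the fiber of $\pi_i$ through $x$. This fiber is a
component of the fixed locus of $g_i^n$, so it is defined over $\Qbar$. The two fibers
meet in a finite set, hence $x\in X(\Qbar)$. Thus the periodic points in $X(\Qbar)$ are
Zariski dense. As there are only countably many curves over $\Qbar$, they contain a
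generic sequence $(x_j)$.

The function $h_i=h\circ\pi_i\geq 0$ is a Weil height for $F_i$. Fix $n$ such that
$c\,n^2\inter{F_1}{F_2}\geq2$. By~\eqref{eq:quadratic}, the relation
\[
(g_1^n)^*F_2+(g_1^{-n})^*F_2=2F_2+2c\,n^2\inter{F_1}{F_2}F_1
\]
holds in $\Pic(X)\otimes\Q$, as does the symmetric one. So there is a constant $C$ with
\[
h_2\circ g_1^n+h_2\circ g_1^{-n}\geq4h_1-C,\qquad
h_1\circ g_2^n+h_1\circ g_2^{-n}\geq4h_2-C .
\]
If $M$ is the maximum of $\max(h_1,h_2)$ on a finite $\Gamma$-orbit in $X(\Qbar)$, we get
$2M\geq4M-C$, that is, $M\leq C/2$.

Finally, $F_1+F_2$ is nef with positive self-intersection, hence big. So for some $m\geq1$
the class $m(F_1+F_2)-L$ is that of an effective divisor $Z$, and
$h\leq m(h_1+h_2)+O(1)$ outside $Z$. The periodic points of $X(\Qbar)\setminus Z$ thus have
height at most some constant $H$. For each $f\in\Gamma$, the point $f(x_j)$ is one of them
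as soon as $j$ is large.
\end{proof}

\subsection{Zhang's inequality}\label{par:zhang}
The only result from Arakelov geometry that we use is the following; see
\cite[Theorem~5.2]{Zhang:positive} and \cite[Theorem~1.10]{Zhang:small}.

\begin{thm}[Zhang]\label{thm:zhang}
Let $\overline M$ be an ample line bundle $M$ on $X$ with a semipositive adelic metric
over $\bfk$. Let $h_{\overline M}$ be the associated absolute height and $\overline M^3$ the
arithmetic self-intersection number. For every generic sequence $(x_j)$,
\[
\liminf_j h_{\overline M}(x_j)\;\geq\;\frac{\overline M^3}{3d\,\inter{M}{M}}
\;\geq\;\inf_{X(\Qbar)}h_{\overline M}.
\]
\end{thm}

We apply it in the same form as in~\cite{SUZ}, with the convention
$dd^c=\frac{\ii}{\pi}\partial\bar\partial$.

\begin{cor}\label{cor:zhang}
Let $\iota$ be a projective embedding of $X$ over $\bfk$, and $\omega$ the pull-back of the
Fubini--Study form. Let $\psi\colon X(\C)\to\R$ be a smooth function such that
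$\omega_\psi=\omega+dd^c\psi$ is positive. For every generic sequence $(x_j)$,
\[
\liminf_j\Big(\frac d2\,h(\iota(x_j))+\int\psi\,dm_{x_j}\Big)\;\geq\;
\frac{\int\psi\,(\omega^2+\omega\wedge\omega_\psi+\omega_\psi^2)}{3\int\omega^2}.
\]
\end{cor}

\begin{proof}
Endow $M=\iota^*\mathcal O(1)$ with the standard metrics at the finite places and the
Fubini--Study metrics at infinity. Its height is $h\circ\iota\geq0$, so $\overline M^3\geq0$ by
the second inequality of Theorem~\ref{thm:zhang}. Now multiply the metric by $e^{-\psi}$
at the complex place given by $\bfk\subset\C$. The curvature there becomes $\omega_\psi$, so
the metric remains semipositive. The height of a point $x$ increases by
$\frac2d\int\psi\,dm_x$, and $\overline M^3$ increases by
$2\int\psi\,(\omega^2+\omega\wedge\omega_\psi+\omega_\psi^2)$. The first inequality, applied to the
new metric, gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:identity}}
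Take $(x_j)$ and $H$ as in Lemma~\ref{lem:height}. After passing to a subsequence, once and
for all, $(m_{x_j})$ converges to a probability measure $\mu$ on $X(\C)$. We claim that for
any two twists $g_1$ and $g_2$,
\begin{equation}\label{eq:limit}
T_1\wedge T_2=\inter{F_1}{F_2}\,\mu\quad\text{on a dense open subset of } X(\C).
\end{equation}
Applied to $(g_1,g_2)$ and $(g_3,g_4)$, this proves the theorem on a dense open set, hence
everywhere by continuity.

If $g_1$ and $g_2$ are not independent, both sides of~\eqref{eq:limit} vanish. Suppose that
they are independent. By Lemma~\ref{lem:irrational}, the open set $U\subset X_1\cap X_2$ on
which $T_1\wedge T_2>0$ is dense. On $U$, the form $T_1+T_2$ is positive definite. Fix a
smooth real function $\varphi$ with compact support in $U$, and consider the K\"ahler forms
\[
\omega_n=\kappa_{g_1,n}+\kappa_{g_2,n}.
\]
By Lemma~\ref{lem:average}, on the support of $\varphi$ these forms are uniformly bounded
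and, for large $n$, uniformly positive. So there exist $n_0$ and $\e_0>0$ such that
$\omega_n+\e\,dd^c\varphi$ is positive on $X$ for all $n\geq n_0$ and $0<\e\leq\e_0$.

Let $\iota_n$ be the Segre product of the $2n$ embeddings $g_i^l\colon X\to X\subset\P^r$, for
$i=1,2$ and $1\leq l\leq n$. It pulls the Fubini--Study form back to $n^3\omega_n$, and
$\limsup_j h(\iota_n(x_j))\leq2nH$ by Lemma~\ref{lem:height}. Apply
Corollary~\ref{cor:zhang} to $\iota_n$ and $\psi=n^3\e\varphi$, and divide by $n^3$. We obtain
\begin{equation}\label{eq:variation}
\frac{dH}{n^2}+\e\int\varphi\,d\mu\;\geq\;
\frac{\e\int\varphi\,\omega_n^2-C_\varphi\,\e^2}{\int\omega_n^2},
\end{equation}
where $C_\varphi$ depends neither on $n$ nor on $\e$. Since $\inter{F_i}{F_i}=0$ and
$T_i\wedge T_i=0$, Lemma~\ref{lem:average} and dominated convergence give
\[
\int\omega_n^2\longrightarrow2\alpha_1\alpha_2\inter{F_1}{F_2},\qquad
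\int\varphi\,\omega_n^2\longrightarrow2\alpha_1\alpha_2\int\varphi\;T_1\wedge T_2 .
\]
In~\eqref{eq:variation}, let $n\to\infty$, divide by $\e$, and let $\e\to0$. This yields
\[
\inter{F_1}{F_2}\int\varphi\,d\mu\;\geq\;\int\varphi\;T_1\wedge T_2 .
\]
The same inequality holds for $-\varphi$, so~\eqref{eq:limit} holds on $U$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Betti forms to Kummer groups}\label{sec:kummer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix two independent twists $g_1$ and $g_2$, and set
\[
\pi=(\pi_1,\pi_2)\colon X\to\P^1\times\P^1,\qquad B=B_1\times B_2,\qquad
X^\circ=\pi^{-1}(B)=X_1\cap X_2 .
\]

\subsection{Flatness along the fibers}

\begin{lem}\label{lem:flat}
For every smooth fiber $E$ of $\pi_1$, the restriction of $T_2$ to $E\cap X^\circ$ coincides
with a positive translation invariant area form on $E$. The same holds with the indices
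exchanged. Moreover, $\pi\colon X^\circ\to B$ is a finite unramified covering.
\end{lem}

\begin{proof}
Let $\sigma\colon X^\circ\to\R_+$ be the smooth function whose restriction to each fiber $E$
of $\pi_1$ is the density of $T_2\vert_E$ with respect to the Haar probability measure. Apply
Theorem~\ref{thm:identity} with $g_3=g_1$ and $g_4=g_1^{-1}g_2g_1$. Since
$\inter{F_1}{g_1^*F_2}=\inter{F_1}{F_2}$, we get
\[
T_1\wedge g_1^*T_2=T_1\wedge T_2 .
\]
Along an irrational fiber $E$, the form $T_1$ is a positive multiple of
$\ii\,dw\wedge d\bar w$. So this equality means that $\sigma\circ g_1=\sigma$ on $E$, wherever
both sides are defined. Choose a $g_1$-orbit in $E$ that avoids the finite set
$E\setminus X^\circ$. It is dense in $E$, so $\sigma$ is constant on $E\cap X^\circ$. As
irrational fibers are dense, the derivative of $\sigma$ along the fibers vanishes
identically. Hence $\sigma$ is constant on $E\cap X^\circ$ for every smooth fiber $E$. This
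constant is positive, because $\pi_2(E)=\P^1$ and $\beta_2\not\equiv0$.

Since $(\pi_2\vert_E)^*\beta_2$ does not vanish, $\pi_2\vert_E$ has no critical point in
$X^\circ$. So the proper map $\pi\colon X^\circ\to B$ is a local biholomorphism, hence a
finite covering.
\end{proof}

\subsection{Uniformization of the bases}
Fix $x_0\in X^\circ$. Let $E_1$ be the fiber of $\pi_2$ through $x_0$, and $E_2$ the fiber of
$\pi_1$ through $x_0$, so that $\pi_i$ is non-constant on $E_i$. Choose holomorphic universal
coverings $e_i\colon\C\to E_i$ with $e_i(0)=x_0$, and consider the elliptic functions
\[
p_i=\pi_i\circ e_i\colon\C\to\P^1 .
\]
The set $\Omega_i=p_i^{-1}(B_i)$ contains $0$, and its complement in $\C$ is closed and
discrete. By Lemma~\ref{lem:flat}, $p_i\colon\Omega_i\to B_i$ is a covering and, after
rescaling $e_i$,
\begin{equation}\label{eq:flat}
p_i^*\beta_i=\ii\,dz\wedge d\bar z\quad\text{on }\Omega_i .
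\end{equation}

\begin{lem}\label{lem:galois}
The covering $p_i\colon\Omega_i\to B_i$ is Galois. Its group $\Delta_i$ consists of affine
maps of $\C$, and contains the period lattice of $e_i$ as a subgroup of finite index.
\end{lem}

\begin{proof}
Let $z,z'\in\Omega_i$ satisfy $p_i(z)=p_i(z')$, and let $\delta$ be the germ of biholomorphism
such that $\delta(z)=z'$ and $p_i\circ\delta=p_i$. By~\eqref{eq:flat} we have
$\vert\delta'\vert\equiv1$, so $\delta$ is affine. The relation $p_i\circ\delta=p_i$ extends to $\C$
by analytic continuation. Thus affine deck transformations act transitively on the
fibers, which proves the first two assertions. The period lattice has finitely many
orbits in a fiber of $p_i$, so its index is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:main}}
Put $p(z_1,z_2)=(p_1(z_1),p_2(z_2))$ and $\Omega=\Omega_1\times\Omega_2$. By
Lemma~\ref{lem:galois}, $p\colon\Omega\to B$ is a Galois covering with group
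$\Delta_1\times\Delta_2$.

\step{1}{There is a Galois covering $q\colon\Omega\to X^\circ$ such that $\pi\circ q=p$. Its group
$\Delta$ has finite index in $\Delta_1\times\Delta_2$.}

On the two coordinate axes, $p$ lifts to $X^\circ$ by construction:
\[
p(z,0)=\pi(e_1(z)),\qquad p(0,z)=\pi(e_2(z)),\qquad e_1(0)=e_2(0)=x_0 .
\]
The fundamental group of $\Omega_1\times\Omega_2$ at the origin is generated by loops contained
in these axes. So, by the lifting criterion for the covering $\pi\colon X^\circ\to B$, the map
$p$ lifts to a holomorphic map $q\colon\Omega\to X^\circ$. Thus the connected manifold $X^\circ$
is an intermediate covering of finite degree of the Galois covering $p$, and the assertion
follows.

\step{2}{Construction of $A$, $G$ and $q_X$.}

Let $\Lambda$ be the subgroup of translations in $\Delta$. By Lemma~\ref{lem:galois}, it has
finite index in $\Delta$ and is commensurable with the product of the period lattices of
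$e_1$ and $e_2$. So $A=\C^2/\Lambda$ is an abelian surface, isogenous to $E_1\times E_2$, and
$G=\Delta/\Lambda$ is a finite group of automorphisms of $A$. The map $p$ is $\Delta$-invariant
with discrete fibers, so it induces a finite morphism $\bar p\colon A/G\to\P^1\times\P^1$.

Step~1 identifies $X^\circ$ with the open subset $\Omega/\Delta$ of $\C^2/\Delta=A/G$. Denote by
$q_X\colon X^\circ\to A/G$ this embedding; it satisfies $\bar p\circ q_X=\pi$. Let $x\in X$, and
let $W$ be a small ball around $\pi(x)$. Since $\bar p$ is finite, $\bar p^{-1}(W)$ is a bounded
subset of an affine open subset of $A/G$. By Riemann's extension theorem, $q_X$ extends
holomorphically to $\pi^{-1}(W)$. We obtain a holomorphic map $q_X\colon X\to A/G$ between
projective surfaces which is injective on $X^\circ$. It is therefore a birational morphism.

\step{3}{The elements of $\Gamma$ lift to affine maps of $\C^2$.}

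Let $f\in\Gamma$. Near a point $z\in\Omega$ such that $f(q(z))\in X^\circ$, choose a germ of
biholomorphism $\tilde f=(\tilde f_1,\tilde f_2)$ satisfying
\begin{equation}\label{eq:lift}
q\circ\tilde f=f\circ q .
\end{equation}
For $i,j\in\{1,2\}$, Theorem~\ref{thm:identity} with $g_3=f^{-1}g_if$ and $g_4=g_j$ shows that
$f^*T_i\wedge T_j$ is a constant multiple of $T_1\wedge T_2$. By~\eqref{eq:flat} we have
$q^*T_i=\ii\,dz_i\wedge d\bar z_i$, hence
\[
q^*(f^*T_i\wedge T_j)=
\Big\vert\frac{\partial\tilde f_i}{\partial z_{3-j}}\Big\vert^2\;q^*(T_1\wedge T_2).
\]
So the four partial derivatives of $\tilde f$ have constant modulus. Being holomorphic, they
are constant, and $\tilde f$ is the germ of an invertible affine map. By analytic
continuation, \eqref{eq:lift} holds on the connected dense open set
$\Omega\cap\tilde f^{-1}(\Omega)$.

\step{4}{Conclusion.}

Let $\widetilde\Gamma$ be the group of all invertible affine maps $\tilde f$ that
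satisfy~\eqref{eq:lift} on a dense open set, for some $f\in\Gamma$. The homomorphism
$\widetilde\Gamma\to\Gamma$, $\tilde f\mapsto f$, is onto by Step~3, and its kernel is $\Delta$ by
Step~1. Thus $\widetilde\Gamma$ normalizes $\Delta$, hence also its subgroup of translations
$\Lambda$. It follows that $\Gamma_A=\widetilde\Gamma/\Lambda$ is a group of automorphisms of $A$
in which $G$ is normal. By~\eqref{eq:lift}, the automorphism $\bar f$ of $A/G$ induced by
$\tilde f$ satisfies $\bar f\circ q_X=q_X\circ f$ on a dense open set, hence on $X$. So $q_X$
conjugates $\Gamma$ to the group induced by $\Gamma_A$ on $A/G$, and $(X,\Gamma)$ is a Kummer
group. \qed

\end{document}
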